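\documentclass[reqno]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}

\title{Key positivity for non-symmetric Hall--Littlewood\\ and Catalan functions}
\author{Claude}
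\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The non-symmetric Catalan functions $H(\Psi;\mu;w)$ of Blasiak, Morse and Pun include the
non-symmetric Macdonald polynomials at $t=0$. They come from Euler characteristics on Schubert
varieties. Key positivity and vanishing of higher cohomology are known under a tameness
condition on $(\Psi,w)$, and the vanishing was conjectured to hold in general.

We prove both statements for all $\Psi$ and $w$ when $\mu$ has distinct parts.
This gives a positive non-symmetric refinement of the Kostka--Foulkes polynomials of such weights.
The same method shows that a product of two key polynomials becomes key positive
after multiplication by the staircase monomial.

We also show that the vanishing conjecture is false. It fails in the Hall--Littlewood case
with eight variables, and for partitions whose repeated parts are arbitrarily far apart.
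A non-symmetric Catalan function can even have a negative monomial coefficient.
\end{abstract}

\section{Introduction}

The Kostka--Foulkes polynomials $K_{\lambda\mu}(q)$ are the Schur coefficients of the modified
Hall--Littlewood polynomials, and they count tableaux by charge.
When Schur polynomials are replaced by key polynomials, they split into smaller pieces,
and Lascoux \cite{La} asked for an explanation of this splitting.
Alexandersson and Sawhney \cite{AS} extended charge to the fillings that generate
the non-symmetric Macdonald polynomial $\mathrm{E}_\alpha(\mathbf{x};q,0)$,
and conjectured a key expansion governed by it.
Key positivity of $\mathrm{E}_\alpha(\mathbf{x};q,0)$ was proved by Assaf \cite{As},
and a Demazure crystal was constructed by Assaf and Gonz\'alez \cite{AG}.

Blasiak, Morse and Pun \cite{BMP} placed these results in a larger family,
the \emph{non-symmetric Catalan functions} $H(\Psi;\mu;w)$, indexed by a root ideal,
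a partition and a permutation. They proved key positivity in the \emph{tame} case,
where $w$ is required to have certain descents prescribed by $\Psi$.
Up to normalization, this case contains $\mathrm{E}_\alpha(\mathbf{x};q,0)$
and the symmetric Catalan functions.
For arbitrary $\Psi$ and $w$ they conjectured positivity in Demazure atoms, together with a
vanishing theorem on Schubert varieties that extends the conjectures of Broer and Chen--Haiman;
see Conjecture~\ref{conj:BMP}. Kato \cite{Ka} proved the vanishing in the tame case.

Two related conjectures were disproved recently.
Hodges \cite{Ho} showed that a product of two key polynomials need not be atom positive.
Alexandersson \cite{Al} computed a negative term in the expansion of a key polynomial
of degree $14$ in Demazure $t$-atoms, which refutes the atom positivity of the
flagged LLT polynomials of \cite{BHMPS}. His example concerns coefficients closely related
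to those in part (i) of Conjecture~\ref{conj:BMP}, so we claim no priority for the
failure of atom positivity. To our knowledge, the vanishing statement has remained open,
as has the question of which positivity survives outside the tame case.

\subsection{Overview of results}

Write $x^\rho=x_1^{n-1}x_2^{n-2}\dotsm x_{n-1}$ for the staircase monomial.

\begin{itemize}
\item If $\mu$ has distinct parts, then Conjecture~\ref{conj:BMP} holds for all
$\Psi$ and $w$, with key positivity in place of atom positivity (Theorem~\ref{thm:main}).

\item The vanishing statement is false in general. It fails for the Hall--Littlewood ideal
when $n=8$. For each $M$ it also fails for a partition in which $\mu_p=\mu_{p+1}$ happens
only when $M$ divides $p$ (Theorem~\ref{thm:nonvanishing}).
Moreover, $H(\Psi;\mu;w)$ can have negative coefficients in the monomial basis
(Theorem~\ref{thm:negative}), so it is not in general the generating function of any set of fillings.

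\item For $\mu$ with distinct parts, $K_{\lambda\mu}(q)$ is a sum of polynomials
$K_{\gamma\mu}(q)\in\N[q]$ which are $q$-analogues of the number of tableaux with left key $\gamma$.
The positivity holds for every finite root system (Theorem~\ref{thm:kostka}).

\item For any two key polynomials, $x^\rho\kappa_\alpha\kappa_\beta$ is key positive.
This also holds for every finite root system (Theorem~\ref{thm:product}).
\end{itemize}

Our proofs are geometric, and we do not obtain a charge statistic for the new coefficients.
Proposition~\ref{prop:schubert} indicates one difficulty: all Schubert structure constants occur
as growth rates of the positive functions in Theorem~\ref{thm:main}.

The positive results combine van der Kallen's cohomological criterion \cite{vdK}
with the Kawamata--Viehweg vanishing theorem. Vanishing theorems of this kind were applied to the
cotangent bundle of the flag variety by Hesselink \cite{He} and Broer \cite{Bro},
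and to general translates of Schubert varieties by Brion \cite{Bri}.
We also use Kato's compactification \cite{Ka}, which builds on an embedding due to Lusztig \cite{Lu}.
The counterexamples come from subvarieties of the flag variety which meet a general Schubert
variety in, for instance, an elliptic curve.

Section~\ref{sec:prelim} fixes notation and states the results that we quote.
Section~\ref{sec:positive} treats distinct parts, Section~\ref{sec:negative} treats repeated parts,
and Section~\ref{sec:applications} contains the applications.

\section{Non-symmetric Catalan functions and Schubert varieties}\label{sec:prelim}

\subsection{Keys, atoms and root ideals}

Fix $n\ge 2$. Let $\pi_if=(x_if-x_{i+1}s_if)/(x_i-x_{i+1})$, and let $\pi_w$ be the product
of these operators along a reduced word for $w\in S_n$. The longest permutation is $w_0$.
For $\gamma\in\Z^n$, write $\gamma=v\lambda$ with $\lambda$ weakly decreasing and $v$ as short as possible.
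The \emph{key polynomial} is $\kappa_\gamma=\pi_v x^\lambda$, and the \emph{Demazure atom}
$\mathcal{A}_\gamma$ is defined in the same way with $\pi_i-1$ in place of $\pi_i$.
(The indexing in \cite{AS} is the reverse of ours.)
Both families are bases of the Laurent polynomials, and the members with $\gamma\in\N^n$ span the polynomials.
Keys are sums of atoms, and atoms are sums of monomials.

A \emph{root ideal} is a set $\Psi=\{(i,j): 1\le i\le h(j),\ 1\le j\le n\}$, where $h$ is weakly
increasing and $0\le h(j)<j$. The \emph{Hall--Littlewood ideal} $\Phi^+$ consists of all pairs $i<j$.
For a partition $\mu=(\mu_1\ge\dots\ge\mu_n\ge0)$, define Laurent polynomials $H_d$ by
\begin{equation}\label{eq:def}
\sum_{d\ge0}q^dH_d(\Psi;\mu;w)=\pi_w\Big(x^\mu\prod_{(i,j)\in\Psi}\frac{1}{1-qx_i/x_j}\Big).
\end{equation}
The \emph{non-symmetric Catalan function} $H(\Psi;\mu;w)$ is obtained by expanding \eqref{eq:def}
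in keys and deleting all $\kappa_\gamma$ with $\gamma\notin\N^n$.
Nothing is deleted from $H_d$ when $d\le\mu_n$.
For $\Psi=\Phi^+$ and $w=w_0$ one obtains $\sum_\lambda K_{\lambda\mu}(q)s_\lambda$.

\begin{example}\label{ex:small}
We have
\[
H(\Phi^+;321;\mathrm{id})=\kappa_{321}+q(\kappa_{411}+\kappa_{330}+\kappa_{420})
+q^2(\kappa_{420}+\kappa_{501})+q^3\kappa_{510}+q^4\kappa_{600},
\]
so $K_{51,321}(q)=q^2+q^3$ is split between two keys.
In contrast, the coefficient of $q$ in $H(\Phi^+;111;\mathrm{id})$ is
$\kappa_{201}+\kappa_{120}-\kappa_{210}$, which is atom positive but not key positive.
\end{example}

\subsection{Modules and Schubert varieties}

Let $G=GL_n(\C)$ and let $B$ be the subgroup of upper triangular matrices.
Put $\omega_p=(1^p,0^{n-p})$ and $\rho=\omega_1+\dots+\omega_{n-1}$.
A $B$-module $M$ gives a vector bundle $\cL(M)=G\times^BM$ on $G/B$.
We let $\cO(\mu)=\cL(\C_{-\mu})$. This line bundle is globally generated when $\mu$ is dominant,
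and ample when $\mu-\rho$ is dominant. We write $\ch M$ for the character of the \emph{dual} of $M$.

Let $X_w=\overline{BwB/B}$, and let $\partial X_w$ be the complement of its open cell.
For $\lambda$ dominant, set
\[
P(v,\lambda)=H^0(X_v,\cO(\lambda)),\qquad
Q(v,\lambda)=H^0(X_v,\cI_{\partial X_v}\otimes\cO(\lambda)).
\]
Then $\ch P(v,\lambda)=\kappa_{v\lambda}$. A finite-dimensional $B$-module is \emph{excellent} if it has a filtration
with quotients of the form $P(v,\lambda)$. A \emph{relative Schubert filtration}
has quotients $Q(v,\lambda)$ with $v$ shortest for the weight $v\lambda$; their characters are the atoms.
We use the following facts, for which see \cite{vdK} and \cite[Ch.~3--4]{BK}.

\begin{enumerate}
\item[(F1)] $\sum_i(-1)^i\ch H^i(X_w,\cL(M))=\pi_w(\ch M)$.
\item[(F2)] If $M$ is excellent, then $H^i(X_w,\cL(M))=0$ for $i>0$, and $H^0(X_w,\cL(M))$ is excellent.
\item[(F3)] (Van der Kallen's criterion.) A finite-dimensional $B$-module $M$ is excellent if
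$H^i(B,M\otimes Q(v,\lambda))=0$ for all $i>0$, all $v$ and all dominant $\lambda$.
Here $H^i(B,M')=H^i(G/B,\cL(M'))^G$.
\item[(F4)] Schubert varieties are normal and Cohen--Macaulay, they have rational singularities,
and their intersections are reduced. The dualizing sheaf is, $B$-equivariantly,
\[
K_{X_v}=\cI_{\partial X_v}\otimes\cO(-\rho)\otimes\C_{-\rho}.
\]
\end{enumerate}
These facts also hold for every simply connected semisimple group $G$.

Let $\fu_\Psi$ be the span of the matrix units $E_{ij}$ with $(i,j)\in\Psi$, on which $B$ acts by
conjugation, and write $\fn$ for $\fu_{\Phi^+}$. Put
\[
M_d(\Psi;\mu)=\Sym^d(\fu_\Psi^*)\otimes\C_{-\mu}.
\]
By (F1), $H_d(\Psi;\mu;w)$ is the Euler characteristic of $\cL(M_d(\Psi;\mu))$ on $X_w$.

\begin{conjecture}[Blasiak--Morse--Pun \cite{BMP}]\label{conj:BMP}
For every root ideal $\Psi$, partition $\mu$, permutation $w$ and $d\geq 0$:
\begin{enumerate}
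\item[(i)] $H(\Psi;\mu;w)$ is atom positive;
\item[(ii)] $H^i(X_w,\cL(M_d(\Psi;\mu)))=0$ for $i>0$;
\item[(iii)] $H^0(X_w,\cL(M_d(\Psi;\mu)))$ has a relative Schubert filtration.
\end{enumerate}
\end{conjecture}

\subsection{Brief background on vanishing theorems}

Let $Z$ be a smooth irreducible variety with a projective morphism onto an affine variety $S$.
A $\mathbb{Q}$-divisor on $Z$ is \emph{nef} if it has non-negative degree on every complete curve.
It is \emph{big} if it is big on the general fiber over $S$.
By a \emph{boundary} we mean a $\mathbb{Q}$-divisor with simple normal crossing support and
coefficients in $[0,1)$. The Kawamata--Viehweg theorem \cite[Thm.~1-2-3]{KMM} states:

\begin{enumerate}
\item[(KV)] A line bundle on $Z$ of class $K_Z+\Delta+N$, with $\Delta$ a boundary and
$N$ nef and big, has no higher cohomology.
\end{enumerate}

Let $W$ be smooth, irreducible and projective over an affine variety.
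We say that $W$ is \emph{of Fano type} if there is a projective birational morphism
$Z\to W$, with $Z$ smooth, and a boundary $\Delta$ on $Z$ such that $-(K_Z+\Delta)$ is nef and big.

A word in the simple reflections of a finite or affine Weyl group, reduced or not,
defines a \emph{Bott--Samelson variety}, which is a tower of $\PP^1$-bundles with sections.
The next lemma is standard.

\begin{lemma}\label{lem:BS}
If an open subset of a Bott--Samelson variety has a projective birational morphism onto $W$,
then $W$ is of Fano type.
\end{lemma}
\begin{proof}
The sections in the tower pull back to divisors $D_1,\dots,D_r$, whose sum $D$ has simple normal
crossings. The class $-(K+D)$ is the pullback of the line bundle of the sum of the fundamental
weights \cite[\S8.1]{Ku}, so it is nef.
Each $D_t$ is relatively ample for the $t$-th step of the tower. Hence $A=\sum a_tD_t$ is ample
for $a_1\gg\dots\gg a_r>0$. For small rational $\varepsilon>0$, the divisor $\Delta=D-\varepsilon A$ is a boundary
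and $-(K+\Delta)$ is ample. Both properties are kept on an open subset.
\end{proof}

\section{Positivity for distinct parts}\label{sec:positive}

\begin{theorem}\label{thm:main}
Suppose that $\mu_1>\mu_2>\dots>\mu_n\geq 0$. Then for every root ideal $\Psi$, every $w\in S_n$
and every $d\ge0$,
\[
H^i(X_w,\cL(M_d(\Psi;\mu)))=0\quad\text{for } i>0,
\]
and $H^0(X_w,\cL(M_d(\Psi;\mu)))$ is excellent.
In particular, the series \eqref{eq:def} and the function $H(\Psi;\mu;w)$ are key positive.
\end{theorem}

There are two steps. Proposition~\ref{prop:twist} shows that a twist by $\rho$ turns
sections on a variety of Fano type into an excellent module,
and Lemma~\ref{lem:fano} shows that $G\times^B\fu_\Psi$ is such a variety.

\begin{proposition}\label{prop:twist}
Let $G$ be $GL_n(\C)$ or a simply connected semisimple group.
Let $Y$ be a smooth $B$-variety such that $W=G\times^BY$ is of Fano type.
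Let $\cN$ be a nef $G$-equivariant line bundle on $W$ with $H^i(Y,\cN)=0$ for $i>0$.
Then every finite-dimensional direct summand of the $B$-module
$H^0(Y,\cN)\otimes\C_{-\rho}$ is excellent.
\end{proposition}
\begin{proof}
Fix $v$ and a dominant $\lambda$, and write $Q=Q(v,\lambda)$.
Let $p:W\to G/B$ be the projection. Since $Rp_*\cN=\cL(H^0(Y,\cN))$, it is enough by (F3) to prove
\begin{equation}\label{eq:goal}
H^i\big(W,\ \cN\otimes p^*\cL(Q\otimes\C_{-\rho})\big)=0\qquad\text{for } i>0.
\end{equation}

We first write $\cL(Q\otimes\C_{-\rho})$ as a direct image.
Let $Z_v\to X_v$ be the Bott--Samelson resolution given by a reduced word for $v$.
The pullback of $\cO(\lambda+\rho)$ to $Z_v$ is nef and big, so
$K_{Z_v}\otimes\cO(\lambda+\rho)$ has no higher cohomology by (KV). By (F4),
\[
H^0(Z_v,K_{Z_v}\otimes\cO(\lambda+\rho))=H^0(X_v,K_{X_v}\otimes\cO(\lambda+\rho))=Q\otimes\C_{-\rho}.
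\]
The variety $\mathcal{X}=G\times^BZ_v$ has two maps to $G/B$. One is the smooth projection $a$.
The other is the map $b$ that sends $[g,z]$ to the translate by $g$ of the image of $z$ in $X_v$.
If $K_a$ is the relative canonical bundle of $a$, the computation above says that
\begin{equation}\label{eq:push}
Ra_*\big(K_a\otimes b^*\cO(\lambda+\rho)\big)=\cL(Q\otimes\C_{-\rho}).
\end{equation}

Choose $\sigma:Z\to W$ and $\Delta$ as in the definition of Fano type,
and form $Z'=Z\times_{G/B}\mathcal{X}$ using $p\sigma$ and $a$.
The map $Z'\to Z$ is smooth and projective, with fiber $Z_v$.
So $Z'$ is smooth, and $\Delta$ pulls back to a boundary.
Omitting pullbacks from the notation, consider the line bundle
$\mathcal{M}=\cN\otimes K_a\otimes b^*\cO(\lambda+\rho)$ on $Z'$.
Its class is $K_{Z'}+\Delta+N$, where
\[
N=N_1+N_2+\cN,\qquad N_1=-(K_Z+\Delta),\qquad N_2=b^*\cO(\lambda+\rho).
\]
All three summands are nef. Let $e$ be the dimension of the general fiber of $Z$ over the affine base,
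and let $\ell=\dim Z_v$. Since $N_1$ is big on $Z$ and $N_2$ is big on the fibers of $Z'\to Z$,
we have $N^{e+\ell}\ge N_1^eN_2^\ell>0$ on the general fiber of $Z'$ over the base.
Thus $N$ is nef and big, and $\mathcal{M}$ has no higher cohomology by (KV).

By \eqref{eq:push}, flat base change and $R\sigma_*\cO_Z=\cO_W$, the derived direct image of
$\mathcal{M}$ on $W$ is the vector bundle in \eqref{eq:goal}. This proves \eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{lem:fano}
For every root ideal $\Psi$, the variety $W_\Psi=G\times^B\fu_\Psi$ is of Fano type.
\end{lemma}
\begin{proof}
A point of $W_\Psi$ is a pair $(F,x)$, where $F$ is a complete flag in $\C^n$ and $x$ is a matrix
with $xF_j\subseteq F_{h(j)}$ for all $j$. So $W_\Psi$ is smooth and is projective over the space of matrices.
We describe Kato's compactification in terms of lattices, and resolve it so that Lemma~\ref{lem:BS} applies.

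\medskip\noindent\textbf{The compactification.}
Let $\mathbb{V}=\C^n((z))/\C^n[[z]]$, and let $\overline W$ be the variety of chains
\[
0=L_0\subset L_1\subset\dots\subset L_n\subset\mathbb{V},\qquad \dim L_j=j,\qquad zL_j\subseteq L_{h(j)}.
\]
It is a tower of projective bundles, because $L_j/L_{j-1}$ is an arbitrary line in
$z^{-1}L_{h(j)}/L_{j-1}$. Let $\res:\mathbb{V}\to\C^n$ be the coefficient of $z^{-1}$.
For $(F,x)\in W_\Psi$, put $\iota(u)=\sum_{r\ge0}z^{-r-1}x^ru$ and $L_j=\iota(F_j)$.
Since $z\iota(u)=\iota(xu)$, this is a point of $\overline W$, and $\res$ is bijective on $L_n$.
Conversely, if $\res$ is bijective on $L_n$, we recover $F_j=\res L_j$ and
$x=\res\circ\, z\circ(\res|_{L_n})^{-1}$. Hence $W_\Psi$ is an open subset of $\overline W$.

\medskip\noindent\textbf{The resolution.}
An \emph{affine flag} is a chain of $\C[[z]]$-lattices $(\Lambda_i)_{i\in\Z}$ in $\C^n((z))$ with
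$\dim\Lambda_i/\Lambda_{i-1}=1$ and $\Lambda_{i+n}=z^{-1}\Lambda_i$.
A \emph{move at $i$} replaces $\Lambda_i$ by any lattice strictly between $\Lambda_{i-1}$ and $\Lambda_{i+1}$,
and changes the lattices $\Lambda_{i+rn}$ accordingly.
Start from a fixed affine flag with $\Lambda_0=\C^n[[z]]$.
In round $j$, for $j=1,\dots,n$, make moves at
\[
n+h(j)-1,\quad n+h(j)-2,\quad\dots,\quad j,
\]
in this order. The sequences of all these choices form a Bott--Samelson variety $\overline Z$ of affine type.
Let $L_j$ be the image in $\mathbb{V}$ of $\Lambda_j$ at the end of round $j$.

Round $j$ does not change $\Lambda_{h(j)},\dots,\Lambda_{j-1}$.
Since $h$ is weakly increasing, induction on $j$ shows that
$\Lambda_i/\C^n[[z]]=L_i$ for $h(j)\le i\le j$ at the end of round $j$.
As $\Lambda_j\subseteq\Lambda_{n+h(j)}=z^{-1}\Lambda_{h(j)}$, we obtain a morphism $\overline Z\to\overline W$.

Let $(\Lambda_i)$ be the affine flag at the start of round $j$. A general line $L_j/L_{j-1}$
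in $\Lambda_{n+h(j)}/\Lambda_{j-1}$ is spanned by a vector $u\notin\Lambda_{n+h(j)-1}$.
Exactly one sequence of moves in round $j$ produces this line, namely the one which replaces each $\Lambda_i$
by $\Lambda_{i-1}+\C u$. So $\overline Z\to\overline W$ is birational.
Now apply Lemma~\ref{lem:BS} to the preimage of $W_\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The weight $\mu-\rho$ is dominant, so $\cN=p^*\cO(\mu-\rho)$ is nef on $W_\Psi$.
The variety $Y=\fu_\Psi$ is affine, and
\[
H^0(Y,\cN)\otimes\C_{-\rho}=\bigoplus_{d\ge0}M_d(\Psi;\mu).
\]
By Lemma~\ref{lem:fano} and Proposition~\ref{prop:twist}, each $M_d(\Psi;\mu)$ is excellent.
The theorem now follows from (F1) and (F2).
\end{proof}

\section{Counterexamples with repeated parts}\label{sec:negative}

All our examples are detected on a general fiber, by means of the following observation.

\begin{lemma}\label{lem:rank}
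Let $S$ be an irreducible affine $G$-variety with a dense orbit, and let $W\subseteq G/B\times S$ be a
smooth closed $G$-stable subvariety. Let $p:W\to G/B$ be the projection,
and let $Y\subseteq G/B$ be the fiber of $W$ over a point of the dense orbit.
Then $H^i(p^{-1}X_w,p^*\cO(\mu))$ is a finitely generated $\C[S]$-module,
and its rank is $\dim H^i(Y\cap gX_w,\cO(\mu))$ for general $g\in G$.
\end{lemma}
\begin{proof}
The map $p^{-1}X_w\to S$ is projective, and its fibers over the dense orbit are the schemes
$g^{-1}Y\cap X_w$. Higher direct images are coherent, and they commute with base change over a
dense open subset of $S$.
\end{proof}

The divisor $X_{w_0s_p}$ is the zero scheme of a section of $\cO(\omega_p)$.
Suppose that $I\subseteq\{1,\dots,n-1\}$ contains no two consecutive integers,
and put $w_I=w_0\prod_{p\in I}s_p$. Then $X_{w_I}$ is the intersection of these divisors for $p\in I$,
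as a scheme by (F4). For smooth $Y\subseteq G/B$ and general $g$,
Kleiman's theorem shows that $Y\cap gX_{w_I}$ is a complete intersection in $Y$.
Its structure sheaf therefore has a Koszul resolution whose $j$-th term is
\begin{equation}\label{eq:koszul}
\bigoplus_{J\subseteq I,\ |J|=j}\cO_Y\Big(-\sum_{p\in J}\omega_p\Big).
\end{equation}

\subsection{The Hall--Littlewood ideal}

Let $n=km$. For each residue $c$ modulo $k$, let $V_c$ be the span of the basis vectors $e_i$ with $i\equiv c$.
Let $L=\prod_cGL(V_c)$, and let $Y_{k,m}=LB/B$.
This is a product of $k$ copies of the flag variety $\Fl_m$.
The simple roots of $L$ are the pairs $(i,i+k)$, and $\cO(\omega_p)$ has degree $1$ on the
Schubert curve of $(i,i+k)$ if $i\le p<i+k$, and degree $0$ otherwise.

\begin{lemma}\label{lem:deform}
If $H^i(Y_{k,m}\cap gX_w,\cO(\mu))\neq0$ for general $g$,
then $H^i(X_w,\cL(M_d(\Phi^+;\mu)))\ne0$ for some $d$.
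\end{lemma}
\begin{proof}
Put $B_L=B\cap L$. Apply Lemma~\ref{lem:rank} to $S=G/L$ and $W=G/B_L$.
The map $p$ is affine with fiber $B/B_L$, so
\[
H^i\big(X_w,\cL(\C[B/B_L])\otimes\cO(\mu)\big)\neq0.
\]
Let $s$ be a diagonal matrix with centralizer $L$.
The conjugacy class $B\cdot s\cong B/B_L$ is the set of semisimple elements of $s+\fn$.
All elements of $s+\fn$ have the same characteristic polynomial, so their semisimple parts are
given by one fixed polynomial. This defines a $B$-equivariant retraction $s+\fn\to B\cdot s$.
Hence $\C[B/B_L]$ is a direct summand of $\C[s+\fn]$.
The filtration of $\C[s+\fn]$ by degree is $B$-stable and exhaustive,
with quotients $\Sym^d(\fn^*)$. One of these quotients must contribute to $H^i$.
\end{proof}

\begin{theorem}\label{thm:nonvanishing}
Part \textup{(ii)} of Conjecture~\ref{conj:BMP} fails for $\Psi=\Phi^+$ in the following cases.
\begin{enumerate}
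\item[(a)] Let $n=8$, $\mu=(1^8)$ and $w=86745231$. Then $H^1(X_w,\cL(M_d(\Phi^+;\mu)))\neq0$ for some $d$.
\item[(b)] Let $M\geq 1$ and $n=32M^2$. Let $\mu$ be the sum of the $\omega_p$ with $p<n$ and $M\nmid p$,
so that $\mu_p=\mu_{p+1}$ only when $M\mid p$.
Then $H^i(X_w,\cL(M_d(\Phi^+;\mu)))\neq0$ for some $w$, some $d$ and some $i>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Case (a).} Here $w=w_I$ for $I=\{2,4,6\}$, and $\cO(\mu)$ is trivial as a line bundle.
On $Y=Y_{4,2}=(\PP^1)^4$, the weights $\omega_2$, $\omega_4$ and $\omega_6$ have degrees
\[
(1,1,0,0),\qquad(1,1,1,1),\qquad(0,0,1,1).
\]
Each line bundle in \eqref{eq:koszul} with $\emptyset\neq J\neq I$ has degree $-1$ on some factor,
so it has no cohomology. The term $J=\emptyset$ has only $H^0$.
The term $J=I$ is the canonical bundle of $Y$, and has only $H^4=\C$.
Hence $H^1(Y\cap gX_w,\cO)=\C$, and Lemma~\ref{lem:deform} applies.

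\medskip\noindent
\textbf{Case (b).} Put $b=2M$, $k=2b$ and $m=4b$, so that $n=km$, and let $Y=Y_{k,m}$.
Divide $1,\dots,n$ into $2m$ consecutive blocks of size $b$.
Let $v$ reverse each block, and let $w=w_0v$.
For general $g$, put $C=Y\cap gX_w$. We show below that $C$ is non-empty. It then has pure dimension
\[
\delta=k\binom m2-\frac nb\binom b2=\frac{n(m-b)}{2}>0.
\]

The one-line notation of $w$ increases inside each block, and each block has larger values than the next.
So the permutations covered by $w$ are obtained by exchanging any two entries in adjacent blocks.
Put $\beta=\sum_{p<n,\ b\mid p}\omega_p$. By Chevalley's formula, the extremal weight section of
$\cO(\beta)$ on $X_w$ vanishes to order one along every component of $\partial X_w$.
By (F4), $X_w$ is Gorenstein with dualizing sheaf $\cO(-\rho-\beta)$.

The map $G\times Y\to G/B$, $(g,y)\mapsto g^{-1}y$, is smooth, and $C$ is a general fiber over $G$
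of the preimage of $X_w$. Since $K_{G/B}=\cO(-2\rho)$, it follows that $C$ is Gorenstein with dualizing sheaf
$(K_Y\otimes\cO(\rho-\beta))|_C$. Now
\[
\rho-\beta-\mu=\sum_{p<n,\ M\mid p}\omega_p-\sum_{p<n,\ b\mid p}\omega_p .
\]
Any $k$ consecutive integers contain four multiples of $M$ and two multiples of $b$.
So this weight has degree $2$ on every Schubert curve of $Y$, that is, it restricts to $K_Y^{-1}$.
Thus $\cO(\mu)|_C$ is the dualizing sheaf of $C$, and $H^\delta(C,\cO(\mu))\ne0$.
By Lemma~\ref{lem:deform}, it only remains to prove the following.

\medskip\noindent\textbf{Claim:} $C$ is non-empty.

We use standard properties of Schubert polynomials \cite{Ma}.
The class of $X_w$ is $\Sch_v$, and we must show that it restricts to a non-zero class on $Y$.
The polynomial $\Sch_v$ has one factor $\Sch_{1^p\times u}$ for each block $\{p+1,\dots,p+b\}$,
where $u$ is the longest element of $S_b$. Write $\Sch_v=\Sch'\Sch''$, where $\Sch'$
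comes from the first $m$ blocks and $\Sch''$ from the last $m$. Both are Schubert polynomials.
Write $Y=Y'\times Y''$, where $Y'$ is the product of the factors with residues $1,\dots,b$.
The variables of $Y'$ are those in the odd-numbered blocks.

By Kleiman's theorem, $\Sch'$ and $\Sch''$ restrict to non-negative combinations of Schubert classes on $Y$.
Products of such combinations are again non-negative. So it suffices to show that
$\Sch'|_{Y'}\neq0$ and $\Sch''|_{Y''}\neq0$.
The duality of flags, which acts by $x_i\mapsto-x_{n+1-i}$, exchanges these two statements.
We prove the first.

Set the variables of the even-numbered blocks equal to zero, and order monomials by comparing
exponents from the last variable backwards. In this order, the leading monomial of a Schubert polynomial
is given by the Lehmer code. The factor of an odd-numbered block becomes $\Sch_{1^{p/2}\times u}$
in the remaining variables. The factor of an even-numbered block becomes the Schur polynomial
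$s_{(b-1,\dots,1)}$ in the remaining variables that precede it.
In both cases, the leading monomial has exponents at most $b-1$.
It involves only the block itself in the first case, and only the preceding block in the second.

Hence the leading monomial of the product has exponents at most $2b-2\le m/2$,
and it involves only the first $m/2$ variables of each residue class.
Expand the product in the basis $\prod_c\Sch_{u_c}(x_c,x_{c+k},\dots)$.
Distinct basis elements have distinct leading monomials, so one of the terms has these exponents as its codes.
In this term, entry $t$ of each code is at most $m-t$, so every $u_c$ lies in $S_m$.
The terms with all $u_c\in S_m$ form a basis of $H^*(Y')$, and the others map to zero.
Therefore $\Sch'|_{Y'}\neq0$.
\end{proof}

\subsection{Negative coefficients}

For smaller root ideals, the higher cohomology can outweigh $H^0$.
Let $n=km$ with $k\geq2$, and let $\Psi_m=\{(i,j):j-i\ge m\}$.
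Let $S$ be the variety of $n\times n$ matrices with $x^k=0$.
Its dense orbit contains the matrix $x_0$ which sends $e_j$ to $e_{j-m}$ for $j>m$ and kills $e_1,\dots,e_m$.
We have $W_{\Psi_m}\subseteq G/B\times S$.

Let $Y$ be the fiber over $x_0$. If $F\in Y$, then $F_{rm}\subseteq\ker x_0^r$, with equality by dimension.
The matrix $x_0$ identifies all the quotients $\ker x_0^{r+1}/\ker x_0^r$ for $0\le r<k$,
and the remaining conditions say that $F$ induces the same flag in each of them. Hence
\begin{equation}\label{eq:diagonal}
Y\cong\Fl_m,\qquad \cO(\omega_{rm+a})|_Y\cong\cO_{\Fl_m}(\omega_a)\quad(0\le a<m).
\end{equation}

\begin{lemma}\label{lem:growth}
For all $\mu$ and $w$, and general $g\in G$,
\[
\lim_{d\to\infty}\frac{H_d(\Psi_m;\mu;w)(1,\dots,1)}{\dim\C[S]_d}=\chi(Y\cap gX_w,\cO(\mu)).
\]
\end{lemma}
\begin{proof}
For $W=W_{\Psi_m}$, the module in Lemma~\ref{lem:rank} is the graded module
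$\bigoplus_dH^i(X_w,\cL(M_d(\Psi_m;\mu)))$. The ring $\C[S]$ is a graded domain of positive dimension, generated in degree one.
So the Hilbert function of a finitely generated graded module, divided by $\dim\C[S]_d$, tends to the rank.
Now take the alternating sum over $i$ and use (F1).
\end{proof}

\begin{theorem}\label{thm:negative}
Let $n=42$ and $w=w_0s_2s_8s_{14}s_{20}s_{26}s_{32}s_{38}$.
For all sufficiently large $d$ and all $a\ge d$, the coefficient of $q^d$ in
$H(\Psi_6;(a^{42});w)$ is negative at $x_1=\dots=x_{42}=1$.
In particular, all three parts of Conjecture~\ref{conj:BMP} are false.
\end{theorem}
\begin{proof}
Take $m=6$ and $k=7$. By \eqref{eq:diagonal}, each of the seven weights
$\omega_2,\omega_8,\dots,\omega_{38}$ restricts to the pullback of the Pl\"ucker bundle
along $\Fl_6\to\Gr(2,6)$. On this Grassmannian, $\chi(\cO(-j))$ equals $1,0,0,0,0,0,1,15$
for $j=0,1,\dots,7$. So \eqref{eq:koszul} gives
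\[
\chi(Y\cap gX_w,\cO)=\sum_{j=0}^7(-1)^j\binom7j\chi(\cO(-j))=1+7-15=-7.
\]
(The intersection is a flag bundle over a curve of genus $8$.)
By Lemma~\ref{lem:growth}, $H_d(\Psi_6;0;w)(1,\dots,1)<0$ for large $d$.
Replacing $\mu=0$ by $(a^{42})$ multiplies $H_d$ by $(x_1\dotsm x_{42})^a$,
and no key is deleted when $a\geq d$.

A negative value contradicts (i), and it contradicts (ii) by (F1).
The operators $\pi_i$ preserve atom positivity, so $\ch M_d(\Psi_6;(a^{42}))$ is not atom positive.
Hence (iii) fails for the identity permutation.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Non-symmetric Kostka--Foulkes polynomials}

For $\gamma\in\Z^n$, define $K_{\gamma\mu}(q)$ by
\begin{equation}\label{eq:kostka}
x^\mu\prod_{i<j}\frac1{1-qx_i/x_j}=\sum_\gamma K_{\gamma\mu}(q)\,\kappa_\gamma .
\end{equation}
In this subsection we write $K^{\mathrm{sym}}_{\lambda\mu}(q)$ for the usual Kostka--Foulkes polynomial.
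Let $\mathcal{A}^\gamma=\mathcal{A}_{w_0\gamma}(x_n,\dots,x_1)$ be the opposite atom.
By Lascoux and Sch\"utzenberger \cite{LS}, it is the generating function of the semistandard
tableaux whose left key has weight $\gamma$.

\begin{theorem}\label{thm:kostka}
Suppose that $\mu$ has distinct parts. Then $K_{\gamma\mu}(q)\in\N[q]$, and
\[
K^{\mathrm{sym}}_{\lambda\mu}(q)=\sum_{\gamma\in S_n\lambda}K_{\gamma\mu}(q).
\]
For $\gamma\in\N^n$, the value $K_{\gamma\mu}(1)$ is the number of semistandard tableaux of weight $\mu$
whose left key has weight $\gamma$.

For any finite root system and any regular dominant weight $\mu$, the series
$e^\mu\prod_{\alpha>0}(1-qe^\alpha)^{-1}$ is a non-negative combination of Demazure characters.
Its coefficients, summed over the Weyl group orbit of $\lambda$,
give Lusztig's $q$-analogue of the multiplicity of $\mu$ in the irreducible module of highest weight $\lambda$.
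\end{theorem}
\begin{proof}
Positivity is Theorem~\ref{thm:main}, and the sum over an orbit is obtained by applying $\pi_{w_0}$
to \eqref{eq:kostka}. Keys and opposite atoms are dual bases for the pairing given by the constant term of
$f(x)g(x^{-1})\prod_{i<j}(1-x_i/x_j)$; see \cite{FL}. So $K_{\gamma\mu}(q)$ is the constant term of
\[
x^\mu\,\mathcal{A}^\gamma(x^{-1})\prod_{i<j}\frac{1-x_i/x_j}{1-qx_i/x_j}.
\]
This is a polynomial in $q$, and its value at $q=1$ is the coefficient of $x^\mu$ in $\mathcal{A}^\gamma$.

For a general root system, let $G$ be the simply connected group and $\fn$ the nilradical of the Lie algebra of $B$.
The variety $G\times^B\fn=T^*(G/B)$ has trivial canonical bundle,
and it is projective and birational over the nilpotent cone.
It is therefore of Fano type, with $\Delta=0$.
Apply Proposition~\ref{prop:twist} with $\cN=p^*\cO(\mu-\rho)$, and then apply $\pi_{w_0}$ as before.
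\end{proof}

\subsection{Products of key polynomials}

Polo's conjecture on tensor products of the modules $P(v,\lambda)$ and the Reiner--Shimozono conjecture
on their characters are false \cite{Ho}. One twist by $\rho$ gives a stronger conclusion than either of them asked for.

\begin{theorem}\label{thm:product}
Let $G$ be $GL_n(\C)$ or a simply connected semisimple group.
For all $u$, $v$ in the Weyl group and all dominant $\lambda$, $\nu$, the module
$P(u,\lambda)\otimes P(v,\nu)\otimes\C_{-\rho}$ is excellent.
In particular, $x^\rho\kappa_\alpha\kappa_\beta$ is key positive for all $\alpha,\beta\in\N^n$.
\end{theorem}
\begin{proof}
Let $Y=Z_u\times Z_v$ be the product of two Bott--Samelson resolutions.
A point of $W=G\times^BY$ is a pair of galleries in $G/B$ that start at the same point.
Reading the first one backwards, we obtain a single gallery with a free starting point.
Its word $\mathbf{i}$ is the reversed word of $u$ followed by the word of $v$.
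Prefixing a reduced word for $w_0$ to $\mathbf{i}$ gives a Bott--Samelson variety which maps birationally onto $W$.
So $W$ is of Fano type by Lemma~\ref{lem:BS}.

Let $\cN$ be the tensor product of the pullbacks of $\cO(\lambda)$ and $\cO(\nu)$ along the two endpoint maps.
It is nef. By (F2), (F4) and the K\"unneth formula, its restriction to $Y$ has no higher cohomology,
and $H^0(Y,\cN)=P(u,\lambda)\otimes P(v,\nu)$. Now apply Proposition~\ref{prop:twist}.
\end{proof}

\subsection{Schubert structure constants}

We end by showing that the functions in Theorem~\ref{thm:main} determine the structure constants of Schubert calculus.

\begin{proposition}\label{prop:schubert}
Let $u_1,u_2,u_3\in S_m$ have lengths adding up to $\binom m2$.
Put $n=3m$ and $w=w_0(u_1\times u_2\times u_3)$, and let $S$ be the variety of $n\times n$ matrices with $x^3=0$.
Then for every $\mu$,
\[
\lim_{d\to\infty}\frac{H_d(\Psi_m;\mu;w)(1,\dots,1)}{\dim\C[S]_d}
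=\int_{\Fl_m}\Sch_{u_1}\Sch_{u_2}\Sch_{u_3}.
\]
\end{proposition}
\begin{proof}
The intersection in Lemma~\ref{lem:growth} is finite, so the limit is the degree of the restriction to $Y$ of
$\Sch_{u_1\times u_2\times u_3}=\Sch_{u_1}\Sch_{1^m\times u_2}\Sch_{1^{2m}\times u_3}$.
The polynomial $\Sch_{1^{rm}\times u}$ is symmetric in $x_1,\dots,x_{rm}$,
and it becomes $\Sch_u$ in the remaining variables when these are set to zero.
The subspace $F_{rm}$ is constant on $Y$, so symmetric polynomials of positive degree in
$x_1,\dots,x_{rm}$ restrict to zero. By \eqref{eq:diagonal}, the three factors restrict to
$\Sch_{u_1}$, $\Sch_{u_2}$ and $\Sch_{u_3}$.
\end{proof}

It remains open to find a statistic on tableaux with a given left key
whose generating function is $K_{\gamma\mu}(q)$ when $\mu$ has distinct parts.

\end{document}
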